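# Morphing Planar Drawings Through 3D in $O(\log^2 n)$ Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two planar straight-line drawings of an $n$-vertex planar graph are joined by a crossing-free morph in $\mathbb R^3$ with $O(\log^2 n)$ linear steps. The drawings may have different embeddings. The best published bounds were $O(n^2)$ in general and $O(n)$ for drawings with the same embedding. In particular, the linear lower bound for morphs in the plane does not extend to three dimensions, which answers a question left open by Buchin et al.

## 1 Introduction

In animation, to *morph* a picture is to turn it into another one so gradually that the eye can follow each of its parts. For straight-line drawings of a graph, this means that the vertices move continuously and the edges never cross. The complexity of a morph is its number of *steps*, where in one step every vertex travels along a segment at constant speed.

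Morphs in the plane are well understood. Cairns [5] and Thomassen [17] proved that two planar drawings with the same embedding can always be morphed into each other. Alamdari et al. [1] showed that $O(n)$ steps suffice and that $\Omega(n)$ steps are sometimes needed. Da Lozzo, Di Battista, Frati, Patrignani, and Roselli [7] found that a common orientation of the edges can help: three steps suffice for two upward drawings of a plane $st$-graph without transitive edges.

Less is known when the intermediate drawings may leave the plane. Arseneva et al. [3] obtained $O(\log n)$ steps for trees. Buchin et al. [4] obtained $O(n^2)$ steps for all planar graphs, even when the embeddings differ. They also showed that the spiraling nested triangles that need $\Omega(n)$ steps in the plane can be unwound in $O(1)$ steps in space. They left open whether the quadratic bound can be lowered, and whether some other pair of drawings needs a linear number of steps. We answer both questions.

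**Theorem 1.** *Any two planar straight-line drawings of an $n$-vertex planar graph are joined by a crossing-free morph in $\mathbb R^3$ with $O(\log^2 n)$ steps.*

The theorem is reached through the following bounds on the number of steps:

- **i.** $O(1)$ between two drawings of a triangulation in which every edge has the same upward direction;
- **ii.** $O(\log n)$ from any drawing of a triangulation to one in which every internal vertex has at least two neighbors below it;
- **iii.** $O(\log^2 n)$ between any two drawings of a triangulation.

Result **i** comes from the main idea of [7], which is to change one coordinate at a time and to use the fact that the embedding of an $st$-graph dictates the left-to-right order on every horizontal line. In space, the heights of both drawings can be stored at once, and transitive edges then cause no difficulty.

For Results **ii** and **iii** we contract edges, as in [1, 5, 7], but we remove a constant fraction of the vertices in each round, as in Kirkpatrick's hierarchy [11]. Long sequences of nested triangles can prevent this. We deal with them by Dirac's belt trick [15]. The example of Buchin et al. exhibits the same phenomenon for one particular graph. We need a version that works for arbitrary drawings and that costs no extra steps when an edge is uncontracted.

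Section 2 contains definitions and known tools. Section 3 develops two operations that take $O(1)$ steps. Section 4 treats triangulations, Section 5 treats all planar graphs, and Section 6 lists open problems.

## 2 Preliminaries

**Drawings and morphs.** Graphs are simple and drawings are straight-line. A drawing in $\mathbb R^3$ is *crossing-free* if it is injective on the graph, viewed as a union of points and segments. It is *planar* if it also lies in the plane $z=0$, which we identify with $\mathbb R^2$. The *embedding* of a planar drawing of a connected graph consists of its rotation system and its outer face. A *motion* is a finite sequence of steps, and a *morph* is a motion that is crossing-free at all times. We often use the fact that a drawing is crossing-free if its image under some affine map is. Closed neighborhoods are denoted by $N[\cdot]$.

**Lemma 1.** *Let $K$ be a set of vertices of a connected graph $G$, and let $G/K$ be the simple graph obtained by identifying them. For every morph of $G/K$ there is $\varepsilon>0$ with the following property. A motion of $G$ is a morph if every vertex stays within distance $\varepsilon$ of its image in $G/K$, and the edges incident to $K$ form a crossing-free drawing at all times.*

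*Proof.* Let $e$ be an edge not incident to $K$, and let $f$ be another edge. If they share no vertex, their images in $G/K$ are at positive distance. Otherwise their images are distinct edges and form a positive angle. By compactness, these distances and angles, as well as the edge lengths, are bounded away from zero during the morph. ∎

**Triangulations.** A *triangulation* is a maximal plane graph. Its three outer vertices are *external* and the others are *internal*. A *drawing of a triangulation* is always planar and respects the embedding. Equivalently, all its internal faces are positively oriented.

A drawing $\Delta$ is a *slide* of a drawing $\Gamma$ in direction $d$ if all vectors $\Delta(v)-\Gamma(v)$ are multiples of $d$. The step from $\Gamma$ to $\Delta$ is then planar, because the signed area of each face is an affine function of time.

A *separating triangle* is a 3-cycle that bounds no face. The separating triangles form a forest under nesting. An edge is *contractible* if it lies on no separating triangle. Its ends then have exactly two common neighbors, called its *apexes*. Contracting such an edge between internal vertices gives a triangulation.

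**Theorem 2** (Floater [9]). *Draw the outer triangle of a triangulation, and choose a weight $\lambda_{vu}>0$ for each internal vertex $v$ and each neighbor $u$ of $v$. The equations $\sum_u\lambda_{vu}(\Gamma(u)-\Gamma(v))=0$, one for each internal $v$, have a unique solution $\Gamma$, and it is a drawing.*

**Heights.** The *height* of a vertex is its $y$-coordinate. A drawing is *generic* if all heights are distinct. In a generic drawing of a triangulation, the upper neighbors of an internal vertex are consecutive around it, and so are the lower ones. A function on the vertices is *valid* if its three external values are distinct and every internal vertex has a strictly higher and a strictly lower neighbor. The next lemma is known; see [10], and [12] for the proof by weights.

**Lemma 2.** *Every valid function is the height function of a drawing.*

*Proof.* Choose positive weights for which the function satisfies the equations of Theorem 2, and draw the outer triangle with the given heights. ∎

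## 3 Redrawings and Twists

### 3.1 Redrawings

A linear function on the plane *orients* a drawing if it is constant on no edge. Each edge is then directed toward the end with the larger value.

**Lemma 3.** *Let $\Gamma_0,\Gamma_1$ be drawings of a triangulation to which linear functions $\ell_0,\ell_1$, respectively, give the same orientation. There is an 8-step morph from $\Gamma_0$ to $\Gamma_1$. If $\ell_0=\ell_1=y$, four steps suffice.*

*Proof.* The step from a drawing to its rotation by at most $\pi/2$ is planar. Hence two steps at each end reduce the problem to the case $\ell_0=\ell_1=y$. Write $\Gamma_i=(x_i,y_i)$ and use
$$(x_0,y_0,0)\to(x_0,y_0,y_1)\to(x_1,y_0,y_1)\to(x_1,y_1,y_1)\to(x_1,y_1,0).$$
In each step other than the second, two of the coordinates form $\Gamma_0$ or $\Gamma_1$.

Extend $x_i$ and $y_i$ linearly along the edges, and suppose that distinct points $p,p'$ of the graph collide in the second step. Then $y_0(p)=y_0(p')$ and $y_1(p)=y_1(p')$. The orientation has one source and one sink, both external. Take a directed path between them through $p$. It is strictly monotone in both drawings, so it avoids $p'$. The side of the path on which $p'$ lies is determined by the embedding. Thus $x_0(p')-x_0(p)$ and $x_1(p')-x_1(p)$ are nonzero and have the same sign, which excludes a collision. ∎

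We call such a morph a *redrawing*. Any sufficiently small perturbation of a drawing can be achieved by one redrawing.

### 3.2 The Belt Trick

A *frame* is an injective linear map $\mathbb R^2\to\mathbb R^3$. We regard the group $GL^+$ of orientation-preserving linear maps of the plane as a set of frames with zero third row. Frames $L,L'$ are *adjacent* if some linear map $\Pi$ satisfies $\Pi L=\Pi L'=I$. This holds, for example, if they agree in two linearly independent rows. Invertible linear maps of $\mathbb R^3$ preserve adjacency.

For a piecewise-linear path $A$ in $GL^+$, let $\operatorname{turn}(A)$ be the signed angle swept by its second row. Each step contributes less than $\pi$ in absolute value.

Let $A,B$ be $p$-step paths in $GL^+$ with the same initial value and the same final value. A *$(k,r)$-cable* between them is a sequence $L_1,\dots,L_k$ of piecewise-linear paths of frames, with common breakpoints, such that:

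- $L_1$ and $L_k$ are $A$ and $B$, with $r$ idle steps inserted before, between, and after their steps;
- consecutive frames are adjacent at all times;
- all $k$ frames coincide at the start, and they coincide at the end.

**Lemma 4.** *For every $p$ there are $k,r$ such that a $(k,r)$-cable exists whenever $\operatorname{turn}(A)=\operatorname{turn}(B)$. If $A$ and $B$ are both constant during one of their $p$ steps, then so is the cable.*

*Proof.* Let $m$ be large in terms of $p$. We maintain row vectors $f_0,\dots,f_{2m+1}$, of which the first two are the rows of $A$ and the last two are the rows of $B$. Let $F_i$ be the matrix with rows $f_i,f_{i+1}$, the row with even index first. We keep every $F_i$ in $GL^+$, and we start and end with all $F_i$ equal.

Between $F_{i-1}$ and $F_i$, insert the two frames obtained from them by taking $f_i^\perp$ as third row, where $\perp$ denotes a quarter turn. Consecutive frames now share two independent rows. The third rows are grown from zero in an initial step and shrunk to zero in a final step.

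Let $\varphi_i$ be a continuous argument of $f_i$, initially depending only on the parity of $i$. We must keep the sequence *admissible*, meaning that $0<\varphi_j-\varphi_i<\pi$ whenever $i$ is even and $j=i\pm1$.

We claim that two admissible configurations with the same first two and last two vectors and arguments are joined in $O(m)$ steps. Positive scaling does not affect admissibility, so consider unit vectors. Corresponding arguments differ by $O(m)$. Interpolate them linearly in $O(m)$ stages, each changing every argument by at most $\pi/2$, and perform each stage as one step. If consecutive arguments go from $(\varphi,\psi)$ to $(\varphi',\psi')$, the determinant at time $t$ is
$$(1-t)^2\sin(\psi-\varphi)+t^2\sin(\psi'-\varphi')+2t(1-t)\sin\tfrac{\psi-\varphi+\psi'-\varphi'}2\cos\tfrac{\psi'-\psi+\varphi'-\varphi}2 .$$
This is positive, which proves the claim.

During a step of $A$, the argument $\varphi_1$ varies by less than $\pi$. Hence some constant $\varphi_2$ is admissible next to it throughout the step. Choose $\varphi_{2m-1}$ likewise for $B$. These two values differ by $O(p)$, so they extend to an admissible sequence. We move to this sequence during the preceding idle steps, and keep $f_2,\dots,f_{2m-1}$ fixed during the step itself.

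At the end, equality of the turns gives $\varphi_{2m+1}=\varphi_1$ and $\varphi_{2m}=\varphi_0$. By the claim we can make all $F_i$ equal again. ∎

**Lemma 5.** *For every $p$ there are $k,r$ such that a $(k,r)$-cable exists whenever $\operatorname{turn}(A)-\operatorname{turn}(B)$ is a multiple of $4\pi$.*

*Proof.* Let the difference be $4\pi\nu$, so that $|\nu|\le p$, and let $E$ be the common final value. Let $R$ be the loop of linear maps of $\mathbb R^3$ that interpolates linearly between $4|\nu|$ successive quarter turns about the $z$-axis, directed so that $\operatorname{turn}(RE)=2\pi\nu$. Let $\bar R$ be the same loop with the opposite direction. Put $Q(x,y,z)=(-z,y,x)$. Then $RQ^2=Q^2\bar R$.

Our cable is the concatenation
$$C_1,\quad M,\quad \sigma C_2,\quad M',\quad B .$$
Here $C_1$ is a cable from $A$ to a path $X$, and $C_2$ is a cable from a path $Y$ to $B$. Further, $M$ and $M'$ are single frames and $\sigma$ is an invertible linear map of $\mathbb R^3$. They evolve in five phases.

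1. $A$ and $B$ run, with $X=Y=M=M'=B$ and $\sigma=I$. From then on $A=B=E$.
2. $X=Y=M=RE$, while $M'=E$ and $\sigma=I$.
3. $X=Y=E$. First $\sigma$ moves linearly from $I$ to $Q$, with $M=M'=\sigma E$. Then it moves from $Q$ to $Q^2$, with $M=M'=QE$.
4. $X=RE$, $M=RQE$, and $Y=\bar RE$, while $M'=QE$ and $\sigma=Q^2$. Thus $\sigma Y=RQ^2E$.
5. Phase 3 is reversed.

For $\sigma$ between $I$ and $Q$, the map $(x,y,z)\mapsto(x+z,y)$ takes both $E$ and $\sigma E$ to $E$, so these frames are adjacent. All nontrivial adjacencies at $M$ and $M'$ follow from this one by applying $Q$ and $R$.

Finally, $\operatorname{turn}(X)=\operatorname{turn}(A)$ and $\operatorname{turn}(Y)=\operatorname{turn}(B)$. After padding the phases to lengths that depend only on $p$, Lemma 4 provides $C_1$ and $C_2$. Since $C_2$ is constant whenever $\sigma$ moves, $\sigma C_2$ is piecewise linear. ∎

From now on, $k$ and $r$ are the constants of Lemma 5 for $p=10$.

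### 3.3 Twists

A twist performs many nested slides at once, each in its own direction. Each slide acts by an affine map on the part of the drawing that it surrounds. Composing all these maps over time would take many steps. Instead, each part moves directly to its final shape, and a cable connects it to its surroundings.

Let $\Gamma$ be a drawing of a triangulation with vertex set $V$, oriented by $\ell$. A slide $\Delta$ of $\Gamma$ is *anchored* on $S\subseteq V$ if there is a *buffer* $S^+\supseteq N[S]$ with two properties: $\Delta=\Gamma$ on $S^+$, and $\ell$ directs every edge with an end in $S^+$ in the same way in $\Gamma$ and in $\Delta$.

A *joint* $J$ consists of:

- vertex sets $V\supsetneq Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_k\ne\emptyset$ and points $c_2,\dots,c_k$ of the plane;
- a slide $\Delta_J$ of $\Gamma$ in some direction $d$;
- an orientation-preserving affine map $h_J$ that moves every point parallel to $d$.

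We require that $\Delta_J$ be anchored on $V\setminus Z_0$ and that $h_J^{-1}\Delta_J$ be anchored on $Z_1$, with disjoint buffers.

A set $Z$ *cuts* a set $X$ if $X$ meets both $Z$ and its complement. A *system* is a family of joints satisfying two conditions.

- **(S1)** For any two joints, either their sets $Z_0$ are disjoint, or the set $Z_0$ of one is contained in the set $Z_k$ of the other.
- **(S2)** For every vertex $v$, at most one pair $(J,j)$ is such that $Z_j^J$ cuts $N[v]$.

By (S1) the joints form a forest. Let $J^-$ denote the parent of $J$.

We associate a motion with a system, beginning with some 10-step paths. Let $\tau$ grow from 0 to 1 in the first step and then stay at 1. Put $\Gamma_J=(1-\tau)\Gamma+\tau\Delta_J$, and let $\Lambda_J$ be the linear part of $(1-\tau)\,\mathrm{id}+\tau h_J$. Its determinant is affine in $\tau$, so $\Lambda_J\in GL^+$.

Going down the forest, define paths $g_J$ in $GL^+$, with the convention $g_{J^-}=I$ at the roots. The path $g_J$ equals $I$ during the first step and has the same final value as $g_{J^-}\Lambda_J$. Write this value as a rotation times a positive definite matrix. The second step goes to the positive definite factor. The last eight steps perform the rotation in equal parts, with total angle in $[0,4\pi)$. There are two choices for this angle, and we take the one for which
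$$\operatorname{turn}(g_J)\equiv\operatorname{turn}(g_{J^-}\Lambda_J)\pmod{4\pi}.$$

Lemma 5 gives a cable from $L_1^J=g_{J^-}\Lambda_J$ to $L_k^J=g_J$. Insert its idle steps into all the paths above, and set
$$P(v)=\Gamma(v)+\sum_J\Big[g_{J^-}\big(\Gamma_J(v)-\Gamma(v)\big)+\sum_{j\ge2:\ v\in Z_j^J}\big(L_j^J-L_{j-1}^J\big)\big(\Gamma(v)-c_j^J\big)\Big].\tag{1}$$
Since $\tau$ and $g_{J^-}$ never vary together, $P$ is a motion with $O(1)$ steps. It starts at $\Gamma$ and ends in the plane $z=0$.

**Lemma 6.** *Let $X$ be a vertex set cut by at most one of the sets $Z_j^J$. Up to a time-dependent translation, $P$ has one of the following forms on $X$:*

- *(a) $g\Gamma$ or $g\Gamma_J$, for a path $g$ in $GL^+$ and a joint $J$;*
- *(b) $L_j(\Gamma-c_j)$ on $X\cap Z_j$ and $L_{j-1}(\Gamma-c_j)$ on $X\setminus Z_j$, for some joint and some $j\ge2$.*

*In particular, the subgraph induced by $X$ is always crossing-free. It ends as an orientation-preserving affine image of its drawing in $\Gamma$ or in some $\Delta_J$.*

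*Proof.* Call a joint *active* if $X$ meets $Z_0$ but is not contained in $Z_k$. By (S1), two active joints would give two sets cutting $X$, so at most one is active.

The summand of $J$ vanishes outside $Z_0$, and on $Z_k$ it equals $(g_J-g_{J^-})\Gamma$ up to translation. Hence the term $\Gamma$ and the inactive summands telescope to $g\Gamma$, where $g=g_{J^-}$ if there is an active joint $J$. This gives (a) if no joint is active, or if $X$ misses the set $Z_2$ of the active joint.

Otherwise $X\subseteq Z_1$, since $Z_1$ and $Z_2$ do not both cut $X$. On $Z_1$ we have $g_{J^-}\Gamma_J=L_1\Gamma$ up to translation, and the inner sum telescopes to (b). In case (b), the map witnessing the adjacency of $L_{j-1}$ and $L_j$ takes the drawing to a translate of $\Gamma$. At the end, the two frames coincide and lie in $GL^+$. ∎

If $P$ is crossing-free, we call it a *twist*. By (S2) and Lemma 6, a twist ends in a drawing of the triangulation.

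A *move* is a redrawing from $(\Gamma^-,\ell^-)$ to $(\Gamma,\ell)$, followed by a twist of $\Gamma$ defined with respect to the same $\ell$. The system may be empty, so every redrawing is a move. A move takes $O(1)$ steps.

### 3.4 Uncontracting an Edge

Let $uv$ be a contractible edge between internal vertices of a triangulation $H$, and let $w$ be the corresponding vertex of $H/uv$. Name the apexes $a,b$ so that the neighbors inherited from $u$ run counterclockwise from $a$ to $b$ around $w$.

For a drawing $\Gamma$ of $H/uv$ and a pair of vectors $\omega=(\omega_u,\omega_v)$, let $\Gamma[\omega]$ place $u$ at $\Gamma(w)+\omega_u$ and $v$ at $\Gamma(w)+\omega_v$. Define the *wedge*
$$W(\Gamma)=\{\xi:\ \det(\Gamma(a)-\Gamma(w),\xi)>0,\ \ \det(\xi,\Gamma(b)-\Gamma(w))>0\}.$$
If the edges $wa,wb$ have arguments $\alpha<\beta<\alpha+2\pi$, the arguments in the wedge form the nonempty interval $(\alpha,\alpha+\pi)\cap(\beta-\pi,\beta)$.

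Call $\omega$ *feasible* for $\Gamma$ if $\omega_u-\omega_v\in W(\Gamma)$. In that case all internal faces of $\Gamma[\varepsilon\omega]$ are positively oriented for small $\varepsilon>0$, so it is a drawing of $H$.

**Lemma 7.** *Suppose that $m$ moves transform a drawing $\Gamma_0$ of $H/uv$ into $\Gamma_1$. There are feasible $\omega_0,\omega_1$ such that, for all small $\varepsilon>0$, $m$ moves transform $\Gamma_0[\varepsilon\omega_0]$ into $\Gamma_1[\varepsilon\omega_1]$.*

*Proof.* Consider one move, consisting of a redrawing from $(\Gamma^-,\ell^-)$ to $(\Gamma,\ell)$ and a twist from $\Gamma$ to $\Gamma^+$. Let $\omega^-$ be feasible for $\Gamma^-$, with $\ell^-(\omega^-_u-\omega^-_v)\ne0$. We construct a move from $\Gamma^-[\varepsilon\omega^-]$ to some $\Gamma^+[\varepsilon\omega^+]$, where $\omega^+$ is feasible and $\omega_u^+-\omega_v^+$ avoids any prescribed line through the origin. The lemma then follows by iteration.

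*The redrawing.* The signs that $\ell$ takes on $W(\Gamma)$ depend only on the orientation. To see this, regard $\ell$ as height. If one apex is above $w$ and the other is below, the wedge contains a horizontal vector, and both signs occur. If both apexes are above $w$, the wedge points down or up according to whether or not the lower neighbors of $w$ come from $u$. The remaining case is symmetric.

Hence $W(\Gamma)$ contains vectors on which $\ell$ has the sign of $\ell^-(\omega^-_u-\omega^-_v)$. Call them *correct*. If $\xi=\omega_u-\omega_v$ is correct, there is a redrawing from $\Gamma^-[\varepsilon\omega^-]$ to $\Gamma[\varepsilon\omega]$.

*The joints.* Replace $w$ by $u$ and $v$ in every set $Z_j$, and keep the points $c_j$ and the maps $h_J$. Conditions (S1) and (S2) persist. It remains to choose $\omega$ and to extend the slides.

If $w\notin Z_0$, use $\Delta_J[\varepsilon\omega]$. If $w\in Z_1$, use the image of $(h_J^{-1}\Delta_J)[\varepsilon\omega]$ under $h_J$. In both cases $N[w]$ lies in a buffer, so this works for every correct $\xi$, and both $u$ and $v$ enter that buffer.

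At most one joint has $w\in Z_0\setminus Z_1$. If $w$ lies in one of its buffers $S^+$, let $\Delta^*$ be the corresponding slide, $\Delta_J$ or $h_J^{-1}\Delta_J$. Otherwise let $\Delta^*=\Delta_J$. We extend $\Delta^*$ to a slide $\Delta^*[\varepsilon\omega^*]$ of $\Gamma[\varepsilon\omega]$, which determines the extension of $\Delta_J$.

*Case 1: $w\in S^+$, and each of $u,v$ has a neighbor in $S^+\setminus\{w\}$.* Follow the arguments $\alpha,\beta$ during the step from $\Gamma$ to $\Delta^*$, and let $\alpha^*,\beta^*$ be their final values. Each changes by less than $\pi$. Each of the two closed sectors bounded by $wa$ and $wb$ contains a stationary edge. Therefore $\alpha<\beta^*<\alpha+2\pi$ and $\alpha^*<\beta<\alpha^*+2\pi$. The four intervals defining $W(\Gamma)$ and $W(\Delta^*)$ thus intersect pairwise, and so they have a common point.

If $\ell$ takes both signs on $W(\Gamma)$, this wedge contains a vector of $\ker\ell$. That vector also lies in $W(\Delta^*)$, because $\ell$ directs $wa$ and $wb$ alike in the two drawings. So in any case the open cone $W(\Gamma)\cap W(\Delta^*)$ contains a correct $\xi$. Take $\omega=\omega^*=(\xi,0)$, and put both $u$ and $v$ in $S^+$.

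*Case 2: otherwise.* Divide the plane into open sectors by the line $\mathbb Rd$ and, if $w$ lies in a buffer, also by $\ker\ell$. During the step from $\Gamma$ to $\Delta^*$, the wedge is nonempty and varies continuously. Whether it contains a given boundary ray of a sector does not change. For $\pm d$ this is because the two determinants are constant, and for $\ker\ell$ it follows from anchoring. Hence $W(\Gamma)$ and $W(\Delta^*)$ meet the same sectors.

Choose a correct $\xi$ and a vector $\xi^*\in W(\Delta^*)$ in the same sector, scaled so that $\xi^*-\xi\in\mathbb Rd$. If $w\in S^+$, assume by symmetry that $u$ has no neighbor in $S^+\setminus\{w\}$, and put only $v$ in $S^+$. If $w$ lies in no buffer, put neither vertex in one. Take $\omega=(\xi,0)$ and $\omega^*=(\xi^*,0)$. A vertex left out of a buffer has no neighbor in the corresponding anchored set, so both buffers still contain the required neighborhoods.

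In both cases, $\ell$ directs $uv$ as required whenever $uv$ has an end in a buffer. The condition on the other edges persists for small $\varepsilon$.

*The twist.* The new system has the same forest and the same maps $h_J$, so we can use the same paths $g_J$ and the same cables. Its motion (1) is within $O(\varepsilon)$ of the old twist. By (S2) for $w$, Lemma 6 applies to $N[u]\cup N[v]$. Lemma 1 now shows that the new motion is crossing-free for small $\varepsilon$.

By Lemma 6 it ends at $\Gamma^+[\varepsilon\omega^+]$, where $\omega^+$ is feasible and is the image of $\omega$ or $\omega^*$ under a fixed map in $GL^+$. The directions of $\xi$ and $\xi^*$ were chosen from open sets, so a prescribed line can be avoided. ∎

## 4 Triangulations

Throughout this section, $H$ is an $n$-vertex triangulation. Put $q=66(k+2)$ and $\delta=1/(40q)$. A vertex is *light* if it is internal and has degree at most $D$, and *heavy* otherwise. The number $\mu$ of heavy vertices is at most $3+6n/D$. Fix constants $D\ge3q+3$ and $n_0\ge100$ such that $\mu\le\delta n/100$ for all $n\ge n_0$.

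For $n<n_0$, any drawing can be transformed into any other by $O(1)$ moves. Indeed, Alamdari et al. [1] join any two drawings by $O(n)$ slides. The two ends of a slide agree in the coordinate perpendicular to its direction. Perturbing this coordinate identically at both ends replaces the slide by three redrawings.

### 4.1 Contracting Many Edges at Once

**Lemma 8.** *Let $y,y'$ be valid functions without ties along edges, which agree outside an independent set $U$ of light vertices. Suppose that every internal vertex outside $U$ has a neighbor that is higher in both functions and a neighbor that is lower in both. Then $O(1)$ moves transform any drawing whose heights direct the edges as $y$ does into any drawing whose heights direct them as $y'$ does.*

*Proof.* We may assume that the values outside $U$ are distinct. Move the value of each $u\in U$ monotonically from $y(u)$ to $y'(u)$ in $D$ rounds. In a round, each $u$ passes at most one neighbor, and all passes occur at the same instant.

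Every intermediate function is valid. For vertices outside $U$ this is the hypothesis, and each $u\in U$ stays strictly between its lowest and highest neighbor. So Lemma 2 gives a drawing at the instant of the passes. Slight vertical perturbations of it give drawings with the orientations before and after the round, and these two are joined by a redrawing. In total, $2D+1$ redrawings suffice. ∎

A *good matching* is an induced matching $M$ of contractible edges with light ends. Since $M$ is induced, contracting one of its edges leaves the others contractible, so $H/M$ is a triangulation. A generic drawing of $H$ *expands* a generic drawing of $H/M$ if every edge outside $M$ has the same upward direction as its image.

**Lemma 9.** *Let $M$ be a good matching. If $m$ moves transform a generic drawing $\Gamma'$ of $H/M$ into a generic drawing $\Delta'$, then $m+O(1)$ moves transform any expansion of $\Gamma'$ into any expansion of $\Delta'$.*

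*Proof.* Apply Lemma 7 once for each edge of $M$. This gives $m$ moves between drawings of $H$ that are arbitrarily close to $\Gamma'$ and $\Delta'$. After a small perturbation they are expansions. It remains to join two expansions of the same drawing by $O(1)$ moves.

For each $uv\in M$, give $v$ the height of the contracted vertex, and put $u$ slightly above or below it, as in the respective expansion. The other vertices keep their heights from the drawing of $H/M$. We obtain two valid functions that differ only on the set $U$ of the vertices $u$, and whose orientations differ only on $M$.

Suppose that $uv$ has different directions in the two. Then validity of both functions shows that $v$ has an upper and a lower neighbor other than $u$. Hence Lemma 8 applies. ∎

An edge of a generic drawing is *tight* if it is contractible, its ends are light, and one of its ends has no neighbor whose height is strictly between the heights of the two ends.

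**Lemma 10.** *If the same $\Omega(n)$ edges are tight in two generic drawings, possibly equal, then there is a good matching $M$ of size $\Omega(n)$ such that each of the drawings expands a drawing of $H/M$.*

*Proof.* The ends have bounded degree, so a greedy choice gives an induced matching of size $\Omega(n)$. In each drawing and for each $uv\in M$, let $u$ be the end named in the definition of tightness, and give the contracted vertex the height of $v$. Every other edge keeps its direction. The contracted vertex inherits an upper neighbor from the upper end and a lower neighbor from the lower end. The heights are therefore valid, and Lemma 2 applies. ∎

### 4.2 Finding Tight Edges

In a generic drawing, an internal vertex $x$ *points to* $u$ if $u$ is its only upper neighbor or its only lower neighbor. Since degrees are at least three, $x$ points to at most one vertex. If $x$ points to $u$, then $x$ is the middle corner, by height, of every triangle containing the edge $xu$.

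An internal vertex is *free* if no vertex points to it. It is *loose* if no vertex points to it along an edge of a separating triangle.

**Lemma 11.** *Let $n\ge n_0$, and suppose that at least $\delta n/3$ vertices are free in both of two generic drawings, possibly equal. Then $O(1)$ moves transform them into generic drawings with $\Omega(n)$ common tight edges.*

*Proof.* We first show that all but $11\mu$ light vertices have a contractible edge to a light vertex. The neighbors of an internal vertex $u$ form a cycle whose chords do not cross. An edge $uv$ is contractible exactly when no chord ends at $v$. Each of the two arcs cut off by a chord contains such a vertex $v$.

By planarity, at most $2\mu$ light vertices have three or more heavy neighbors. Any other exception $u$ has exactly two contractible edges $ua,ub$, with $a$ and $b$ heavy. There is then a chord, and it forms with $u$ a triangle separating $a$ from $b$. So $a$ and $b$ have at most three common neighbors. The pairs $ab$ arising in this way form a planar graph on the heavy vertices, and hence account for at most $9\mu$ exceptions.

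Thus at least $\delta n/3-12\mu\ge\delta n/6$ of the given free vertices $u$ are light and have a contractible edge to a light vertex $v(u)$.

Form a conflict graph consisting of $H$ and the following additional edges. In each drawing, and for each internal vertex, join two of its upper neighbors if it has at least two, and do the same for its lower neighbors. The conflict graph has at most $7n$ edges. By Turán's theorem, $\Omega(n)$ of our vertices $u$ form an independent set $U$ in it.

In each drawing, shift the height of every $u\in U$ toward that of $v(u)$, until no neighbor of $u$ lies between them. Keep all heights distinct. The vertex $u$ retains an upper and a lower neighbor. Every internal vertex $x\notin U$ has an upper neighbor outside $U$: either its unique upper neighbor is not free, or two of its upper neighbors are in conflict. The same holds for lower neighbors. Lemmas 2 and 8 now give drawings in which all edges $u\,v(u)$ are tight. ∎

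A *chain* is a sequence $T_0,\dots,T_q$ of separating triangles in which each $T_{i+1}$ is the only child of $T_i$. Its *inner vertices* are those strictly inside $T_0$ and strictly outside $T_q$. Its *pieces* are the parts of $H$ between two consecutive triangles, including both triangles.

**Lemma 12.** *If a chain has no loose inner vertex, then each piece is a tetrahedron or an octahedron, and has no vertices besides those of its two triangles. Moreover, $T_i$ and $T_{i+11}$ are disjoint for all $i$.*

*Proof.* A piece is a triangulation without separating triangles. A vertex of it on neither of its two triangles would lie on no separating triangle of $H$, and so would be loose. Hence a piece has at most six vertices, and the first claim follows.

Suppose, after shifting indices, that $T_0$ and $T_{11}$ share a vertex $s$. Then $s$ lies on all the triangles in between, and the pieces are tetrahedra. Each $T_j$ arises from $T_{j-1}$ by replacing a corner other than $s$ with a vertex inside $T_{j-1}$. In particular, a top or bottom corner keeps its role until it is replaced.

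Call a vertex *transient in $[i,j]$* if it is a corner of one of $T_{i+1},\dots,T_{j-1}$ but not of $T_i$ or $T_j$. There are at least $j-i-2$ such vertices. They lie on no other separating triangles and are not loose. So each of them is pointed to, along an edge of one of $T_{i+1},\dots,T_{j-1}$, by the middle corner of that triangle.

If $s$ were the middle corner of $T_4$, it would be the middle corner of $T_0,\dots,T_4$, and it would point to two vertices transient in $[0,4]$. So we may assume that $s$ is the bottom corner of $T_4,\dots,T_{11}$.

A vertex transient in $[4,11]$ must then be a top corner at some time, and hence also when it is replaced. Of the seven replacements from $T_4$ to $T_{11}$, only the one that removes the middle corner of $T_4$ can fail to remove the current top. Therefore three consecutive replacements, from some $T_j$ to $T_{j+3}$, all remove the top.

The middle corners of $T_{j+1}$ and $T_{j+2}$ then each have two upper neighbors, namely the current top and the previous top. They cannot point to the top corner. This contradicts the existence of a vertex transient in $[j,j+3]$. ∎

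The next proof uses the dichotomy between leaves and long paths from parallel tree contraction [14].

**Lemma 13.** *For $n\ge n_0$, $O(1)$ moves transform any generic drawing $\Gamma^-$ into a generic drawing with $\Omega(n)$ tight edges.*

*Proof.* Suppose first that at least $\delta n$ vertices are loose. If $\delta n/3$ of them are free, apply Lemma 11. Otherwise at least $2\delta n/3$ vertices are pointed to along contractible edges, by distinct vertices. At most $2\mu$ of these pairs involve a heavy vertex, and the others give tight edges.

Now suppose that fewer than $\delta n$ vertices are loose. Every other internal vertex lies on a separating triangle, so there are at least $n/4$ separating triangles. Their forest has at most $\delta n$ leaves, since each leaf encloses a loose vertex. Thus all but $2\delta n$ nodes have exactly one child, and these nodes form at most $2\delta n$ paths.

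Cutting up the paths gives at least $n/(4q)-4\delta n=6\delta n$ chains, no two of which share a piece. We keep those without a loose inner vertex, of which there are at least $5\delta n$. We shall redraw $\Gamma^-$ as a drawing $\Gamma$ with the same upward directions, and perform a twist with one joint per chain.

*The sets.* In a chain, let $S_j=T_{66(j+1)}$ for $0\le j\le k$. Let $m_j$ be the middle corner of $S_j$, let $Z_j$ consist of $m_j$ and the vertices strictly inside $S_j$, and let $c_j=\Gamma(m_j)$.

Condition (S1) follows from the nesting of the chains. By Lemma 12, $T_i$ and $T_{i+11t}$ are at graph distance at least $t$. So any two of the triangles $S_j$, in the same chain or not, are at distance more than two. A closed neighborhood cut by $Z_j$ contains a corner of $S_j$. This gives (S2).

*The slides.* Consider any drawing of the piece between $T_{99}$ and $T_{100}$. There are adjacent corners $a\in T_{100}\setminus T_{99}$ and $b\in T_{99}\setminus T_{100}$ such that the piece stays planar while $a$ moves straight toward $b$, arbitrarily close to it.

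For a tetrahedron this is clear. For an octahedron, take any $a\in T_{100}$. The quadrilateral formed by its neighbors in the piece has an interior diagonal. Both ends of this diagonal see the whole quadrilateral, and one of them, $b$, lies on $T_{99}$. In both cases $ab$ is contractible in $H$. Its ends are light, since all their neighbors lie on the triangles of the chain.

Let $h_J$ be the affine map that moves $a$ in this way and fixes the other corners of $T_{100}$. Let $\Delta_J$ be obtained from $\Gamma$ by applying $h_J$ on and inside $T_{100}$. The vertices strictly outside $T_{99}$ and those strictly inside $T_{100}$ serve as the two buffers.

At the end of (1), the drawing of $N[b]$ is a translate of $g_{J^-}\Delta_J$, and $a$ is the only vertex of $N[b]$ moved by the slide. Given $g_{J^-}$, we move $a$ so close to $b$ that, for at least half of all directions, no neighbor of $b$ ends up between $a$ and $b$ in that direction.

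*The drawing $\Gamma$.* Let $\mathcal S$ be the set of all triangles $S_j$ with $j\ge2$. We place the vertices from the outside in. The slide, the path $g_J$, and the cable of a joint are fixed as soon as its triangles $T_{99},T_{100}$ are placed. They do not depend on anything placed later. We maintain two properties: the placed part is a drawing with the upward directions of $\Gamma^-$, and the motion (1) is crossing-free on it.

First, keep the vertices that lie inside no triangle of $\mathcal S$ where they are in $\Gamma^-$. On them, (1) consists of planar slides within triangles with disjoint interiors.

Next, take a triangle $S_j\in\mathcal S$ whose corners are placed and whose interior is not. Write $m=m_j$, and let $U$ be the set of vertices inside $S_j$ but inside no smaller triangle of $\mathcal S$. We claim that $U$ can be placed arbitrarily close to $m$, with the correct upward directions.

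Let $y^-$ be the height in $\Gamma^-$. In the triangulation induced by $U\cup S_j$, choose positive weights with $\sum_u\lambda_{vu}(y^-(u)-y^-(v))=0$ for each $v\in U$. For $v\in U$, prescribe the height
$$y(v)=y(m)+\varepsilon\,(y^-(v)-y^-(m)).$$
When $u$ is the top or bottom corner of $S_j$, multiply $\lambda_{vu}$ by
$$\varepsilon\,\frac{y^-(u)-y^-(v)}{y(u)-y(v)}.$$
For small $\varepsilon$ the new weights are positive, and $y$ satisfies their equations. So Theorem 2 gives a drawing with heights $y$. As $\varepsilon\to0$, the weights toward the top and bottom corners tend to zero. The limit system is nonsingular because $U\cup\{m\}$ is connected, and its solution puts all of $U$ at $m$. This proves the claim.

If $j=k$, new joints may now be fixed. Their slides take place in triangles with disjoint interiors and with corners in $U$. Let $\tilde\Gamma$ be the planar drawing obtained from the placed part by performing these slides, if any, up to parameter $\tau$. Telescoping (1) as in Lemma 6 gives
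$$P(v)-P(m)=\begin{cases}L_j(\tilde\Gamma(v)-\Gamma(m))&\text{if }v\in U,\\ L_{j-1}(\tilde\Gamma(v)-\Gamma(m))&\text{if }v\in N[m]\setminus U.\end{cases}$$
The two frames are adjacent, so the edges incident to $U\cup\{m\}$ are always crossing-free. The frames were fixed before $\varepsilon$, so $U$ stays arbitrarily close to $P(m)$ if $\varepsilon$ is small. Lemma 1, with $K=U\cup\{m\}$, shows that the motion remains crossing-free.

When all vertices are placed, we have a move. By averaging over directions, a rotated copy of its final drawing is generic and has at least half of the edges $ab$ tight. One more redrawing performs this rotation. ∎

### 4.3 From One Drawing to Two

The edges found by Lemma 13 depend on the drawing, whereas the final induction must contract the same edges in two drawings. We therefore first bring each drawing into a form with many free vertices.

A generic drawing is *canonical* if every internal vertex has at least two lower neighbors. Such drawings exist, by Lemma 2 and the canonical orderings of de Fraysseix, Pach, and Pollack [8]. In a canonical drawing, two external vertices are below all internal vertices, and the third is the top vertex.

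Consider the upper neighbors of a vertex $x$ of a canonical drawing, from left to right. They have the following property.

> (∗) None of them is lower than both the preceding one and the following one.

Indeed, such a vertex would be internal and would have $x$ as its only lower neighbor.

**Lemma 14.** *$O(\log n)$ moves transform any drawing of $H$ into a canonical drawing.*

*Proof.* We use induction and may assume $n\ge n_0$. By Lemmas 13 and 10, after $O(1)$ moves the drawing expands a drawing of $H/M$, where $M$ is a good matching of size $\Omega(n)$. By induction, transform the latter into a canonical drawing $\Delta'$. By Lemma 9, it suffices to find an expansion of $\Delta'$ that can be made canonical by $O(1)$ moves.

For each contracted vertex $w$, name its two ends so that $u$ inherits at least two lower neighbors of $w$ and $v$ inherits an upper neighbor. This is possible in each of the three cases:

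1. If both apexes are below $w$, let $v$ be an end that inherits an upper neighbor.
2. If exactly one apex is below $w$, let $u$ be an end that inherits a further lower neighbor.
3. If both apexes are above $w$, the lower neighbors, being consecutive, all belong to one end. Let this be $u$.

Put $v$ at the height of $w$ and $u$ slightly below it. These heights are valid, and Lemma 2 gives an expansion of $\Delta'$. The only internal vertices with a single lower neighbor are the vertices $v$ of case 3.

Raise each such $v$ just above its lowest upper neighbor $z$. By (∗), applied to $w$ in $\Delta'$, the vertex $z$ is an apex. So $z$ keeps $u$ as a lower neighbor in place of $w$. The vertex $v$ now has the lower neighbors $u$ and $z$, and the other apex remains above it. No edge other than the edges $vz$ changes direction. Lemmas 2 and 8 give a canonical drawing after $O(1)$ moves. ∎

A *Schnyder wood* directs the internal edges and colors them 1, 2, 3, subject to the following rule. Every internal vertex has one outgoing edge of each color, in a fixed cyclic order, and its incoming edges of color $i$ lie between the outgoing edges of the other two colors. All internal edges at the $i$th external vertex are incoming and have color $i$.

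**Theorem 3** (Schnyder [16]). *For every Schnyder wood there is a drawing whose barycentric coordinates $\ell_1,\ell_2,\ell_3$ with respect to the outer triangle have the following property. Along each directed edge of color $i$, the coordinate $\ell_i$ strictly increases and the other two strictly decrease.*

**Lemma 15.** *Any two canonical drawings can be redrawn as generic drawings such that at least $(n-3)/7$ vertices are free in both.*

*Proof.* A canonical drawing defines a Schnyder wood in the usual way. From each internal vertex, direct the edge to its highest neighbor with color 1, and the edges to its leftmost and rightmost lower neighbors with colors 2 and 3.

To check this, note that by (∗) the heights of the upper neighbors of a vertex $x$ first increase and then decrease. So $x$ is the rightmost lower neighbor of those before the highest one, and the leftmost lower neighbor of those after it. If $x$ is internal, it is neither for the highest one. Hence every internal edge is colored once, and the rule holds at every vertex.

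Take the drawing of Theorem 3. After a small perturbation, it is generic with respect to each $\ell_i$, and $\ell_1$ orients it as the height orients the canonical drawing. Hence one redrawing takes us to a rotated copy of it in which a chosen $\ell_i$ plays the role of the height.

With height $\ell_i$, every internal vertex has at least two lower neighbors. It has a unique upper neighbor only if all its incoming edges have color $i$. For a vertex of degree at least four, this happens for at most one $i$. Let $n'=n-3$, and let $n_3$ be the number of internal vertices of degree three. For some $i$, at most $(n'+2n_3)/3$ vertices point to another vertex.

Make such a choice for each of the two drawings. Then at least $(n'-4n_3)/3$ vertices are free in both.

An internal vertex $u$ of degree three is always free. Indeed, if $u$ were the only upper neighbor of $x$, an upper neighbor of $u$ would be a second one, since the neighbors of $u$ are pairwise adjacent. The same applies to lower neighbors. Finally, $\max\{n_3,(n'-4n_3)/3\}\ge n'/7$. ∎

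**Theorem 4.** *Any two drawings of an $n$-vertex triangulation are joined by a morph with $O(\log^2 n)$ steps.*

*Proof.* We show by induction that both drawings can be transformed into a common drawing by $O(\log^2 n)$ moves. Reversing one of the two morphs then proves the theorem.

Let $n\ge n_0$, and apply Lemmas 14, 15, 11, and 10 in this order. After $O(\log n)$ moves, the two drawings expand drawings of the same triangulation $H/M$, where $|M|\ge cn$ for an absolute constant $c>0$. By induction, these two drawings of $H/M$ can be transformed into a common one, which one further move makes generic. Lemma 9 takes both drawings of $H$ to one fixed expansion of it.

The worst-case number $f(n)$ of moves for triangulations with at most $n$ vertices thus satisfies $f(n)\le f(\lfloor(1-c)n\rfloor)+O(\log n)$. Hence $f(n)=O(\log^2 n)$. ∎

## 5 Planar Graphs

We first treat drawings with the same embedding. We then show that a constant number of short morphs suffices to change the embedding.

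**Lemma 16.** *Two planar drawings of a connected $n$-vertex graph with the same embedding are joined by a morph with $O(\log^2 n)$ steps.*

*Proof.* We use two known results. Chan et al. [6] proved that a straight-line drawing of a subgraph of an $n$-vertex plane graph, if consistent with the embedding, extends to a planar drawing with that embedding and with $O(n)$ bends per new edge. Aronov, Seidel, and Souvaine [2] proved that two simple $m$-gons with corresponding vertices have isomorphic triangulations with $O(m^2)$ additional interior vertices.

Enclose both drawings in a triangle, and triangulate the second one. Extend the first to a polyline drawing of this triangulation. Turn the bends into vertices, and subdivide the corresponding edges of the second drawing. A small step at each end puts the vertices in general position.

Each internal face is now a simple polygon with $O(n)$ vertices in both drawings. Triangulating these polygons compatibly gives two drawings of one triangulation with $O(n^3)$ vertices. No original edge has been subdivided, so Theorem 4 applies. ∎

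A morph between planar drawings is *rooted at $s$* if $s$ stays at the origin and all other vertices stay in the half-space $y>0$. Changes of the outer face and flips are also among the operations of [4]. We need rooted versions, so that they can be performed in all blocks at once.

**Lemma 17.** *Let $f$ be a face of a connected plane graph. There is an $O(1)$-step morph from some drawing with the given embedding to some drawing with the same rotation system and outer face $f$. If a vertex $s$ lies on both $f$ and the original outer face, the morph can be rooted at $s$.*

*Proof.* Extend the graph to a triangulation with at least four vertices. Choose one triangle in each of the two faces, incident to $s$ if $s$ is given. By Steinitz's theorem [18], every 3-connected planar graph is the graph of a convex polytope. Position such a polytope so that $s$ is the origin, the other vertices have $y>0$, and neither chosen facet is parallel to the $z$-axis.

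Central projection from a point just beyond a facet gives a crossing-free drawing inside that facet. Moving all vertices along their rays to this drawing is a crossing-free step, because the central projection stays the same. One more step projects the result to $z=0$. If it is mirrored, two further steps perform a half turn about the $y$-axis. All these steps keep $s$ fixed and the other vertices in $y>0$. Do this for both facets, and reverse the first morph. ∎

**Lemma 18.** *If two embeddings of a biconnected graph both have an edge $st$ on the outer face, then some drawings with these embeddings are joined by a 3-step morph rooted at $s$.*

*Proof.* Take an $st$-numbering $y$ [13], that is, an injective function with minimum $y(s)=0$ and maximum $y(t)$ in which every other vertex has a higher and a lower neighbor.

In each embedding, insert a vertex into every face, join it to all vertices of the face, and give it a height strictly between their extremes. Take as outer triangle the one formed by $s$, $t$, and the vertex inserted into the outer face. Lemma 2 gives drawings $(x_0,y)$ and $(x_1,y)$, which we translate so that $s$ is the origin. In the motion
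$$(x_0,y,0)\to(x_0,y,x_1)\to(x_1,y,x_1)\to(x_1,y,0),$$
two of the coordinates always form a planar drawing. ∎

Fix a vertex $v_0$ of a connected graph. The *root* $s_B$ of a block $B$ is its vertex closest to $v_0$. We consider embeddings with $v_0$ on the outer face, and orders of the blocks by nondecreasing distance of their roots from $v_0$. In such an embedding, each $s_B$ lies on the outer face of $B$.

An order *suits* an embedding if no block lies in an internal face of a later block. A block lying in an internal face of $B$ has either the same root as $B$ or a root farther from $v_0$. Since enclosure is a partial order, every embedding has a suitable order. Call an embedding *unnested* if no block encloses another block with the same root. Every order suits an unnested embedding.

**Lemma 19.** *Suppose that one order suits two embeddings. Suppose also that every block $B$ has a $p$-step morph, rooted at $s_B$, from a drawing with its first embedding to a drawing with its second. Then some drawings of the whole graph with the two embeddings are joined by a $(p+2)$-step morph.*

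*Proof.* Add the blocks in the given order. In each embedding, the next block $B$ lies in a single angle at $s_B$ of the part already built. Let $P$ be the morph of that part. Let $(x_v,y_v,z_v)$ be the position of $v$ in the rooted morph of $B$, extended by an idle first and last step. Place $v$ at
$$P(s_B)+\varepsilon\big(y_v\,d+\eta\,(x_v\,a+z_v\,b)\big).$$
The pair $(a,d)$ moves from $(a_0,d_0)$ to $(a_*,d_*)$ in the first step, stays there, and moves to $(a_1,d_1)$ in the last step. For $i=0,1$, the pair $(a_i,d_i)$ is a positively oriented basis of the plane, with $d_i$ pointing into the required angle. The constant vector $b$ completes $(a_*,d_*)$ to a basis of $\mathbb R^3$.

Choose $(a_*,d_*)\in\mathbb R^6$ so that $a$ and $d$ are always independent and $d$ never points along an earlier edge at $s_B$. These conditions hold at the initial and final times. At any other time they fail on a semialgebraic set of codimension at least two, so almost every choice works at all times.

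Since $z_v=0$ in the first and last steps, $B$ is always crossing-free. For small $\eta$, it stays in a thin cone about $d$ that avoids the earlier edges at $s_B$. For small $\varepsilon$, Lemma 1 applies with $K=V(B)$. ∎

We can now prove the main result.

*Proof of Theorem 1.* Suppose first that the graph is connected. By Lemmas 16 and 17, we may assume that $v_0$ is on the outer face of both drawings. Let $\mathcal E_0,\mathcal E_1$ be their embeddings, and choose an edge $s_Bt_B$ in every block $B$.

For $i=0,1$, construct an unnested embedding $\mathcal E_i'$ as follows. Give each block its rotation system from $\mathcal E_i$ and an outer face incident to $s_Bt_B$. Then attach the blocks one at a time, each outside the other blocks with the same root.

Lemmas 17 and 19 join a drawing with embedding $\mathcal E_i$ to one with embedding $\mathcal E_i'$ in $O(1)$ steps. Lemmas 18 and 19 do the same for $\mathcal E_0'$ and $\mathcal E_1'$. For blocks that are single edges we use constant morphs. Four applications of Lemma 16 connect these three morphs to each other and to the given drawings.

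If the graph is disconnected, lift its $i$th component to the plane $z=i$. Morph all components simultaneously, scaling the third coordinate of each morph so that component $i$ stays in the slab $|z-i|<1/2$. Then lower all components to $z=0$. ∎

## 6 Conclusions and Open Problems

We have shown that a third dimension reduces the worst-case number of steps for morphing planar drawings from linear to $O(\log^2 n)$, and that changing the embedding does not affect this bound.

We do not know whether the bound is tight. One logarithmic factor arises because Lemma 14 is invoked afresh at every level of the induction in Theorem 4. Can this be avoided, giving $O(\log n)$ steps? In the other direction, no superconstant lower bound is known; see [4] for a candidate construction.

Our construction controls only the number of steps. Its intermediate drawings use many different scales, and we claim no bound on their resolution. It would be interesting to know whether polylogarithmically many steps suffice when all drawings must lie on a grid of polynomial size.

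## References

1. S. Alamdari, P. Angelini, F. Barrera-Cruz, T. M. Chan, G. Da Lozzo, G. Di Battista, F. Frati, P. Haxell, A. Lubiw, M. Patrignani, V. Roselli, S. Singla, and B. T. Wilkinson. How to morph planar graph drawings. *SIAM J. Comput.*, 46(2):824–852, 2017.
2. B. Aronov, R. Seidel, and D. Souvaine. On compatible triangulations of simple polygons. *Comput. Geom.*, 3:27–35, 1993.
3. E. Arseneva, P. Bose, P. Cano, A. D'Angelo, V. Dujmović, F. Frati, S. Langerman, and A. Tappini. Pole dancing: 3D morphs for tree drawings. *J. Graph Algorithms Appl.*, 23(3):579–602, 2019.
4. K. Buchin, W. Evans, F. Frati, I. Kostitsyna, M. Löffler, T. Ophelders, and A. Wolff. Morphing planar graph drawings through 3D. *Computing in Geometry and Topology*, 2(1), 2023. arXiv:2210.05384.
5. S. S. Cairns. Deformations of plane rectilinear complexes. *Amer. Math. Monthly*, 51(5):247–252, 1944.
6. T. M. Chan, F. Frati, C. Gutwenger, A. Lubiw, P. Mutzel, and M. Schaefer. Drawing partially embedded and simultaneously planar graphs. *J. Graph Algorithms Appl.*, 19(2):681–706, 2015.
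7. G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani, and V. Roselli. Upward planar morphs. arXiv:1808.10826, 2018.
8. H. de Fraysseix, J. Pach, and R. Pollack. How to draw a planar graph on a grid. *Combinatorica*, 10(1):41–51, 1990.
9. M. S. Floater. One-to-one piecewise linear mappings over triangulations. *Math. Comp.*, 72:685–696, 2003.
10. S. Hong and H. Nagamochi. Convex drawings of hierarchical planar graphs and clustered planar graphs. *J. Discrete Algorithms*, 8(3):282–295, 2010.
11. D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.*, 12(1):28–35, 1983.
12. L. Kleist, B. Klemz, A. Lubiw, L. Schlipf, F. Staals, and D. Strash. Convexity-increasing morphs of planar graphs. *Comput. Geom.*, 84:69–88, 2019.
13. A. Lempel, S. Even, and I. Cederbaum. An algorithm for planarity testing of graphs. In *Theory of Graphs*, pages 215–232. Gordon and Breach, 1967.
14. G. L. Miller and J. H. Reif. Parallel tree contraction and its application. In *FOCS*, pages 478–489, 1985.
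15. M. H. A. Newman. On a string problem of Dirac. *J. London Math. Soc.*, 17:173–177, 1942.
16. W. Schnyder. Embedding planar graphs on the grid. In *SODA*, pages 138–148, 1990.
17. C. Thomassen. Deformations of plane graphs. *J. Combin. Theory Ser. B*, 34(3):244–257, 1983.
18. G. M. Ziegler. *Lectures on Polytopes*. Springer, 1995.
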